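\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cN}{\mathcal N}
\newcommand{\coex}{\operatorname{coex}}

\title{The codegree Tur\'an densities of projective geometries:\\ exact values beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PG_m(q)$ be the $(q+1)$-uniform hypergraph formed by the points and lines of the $m$-dimensional projective space over $\FF_q$. In 2007, Keevash and Zhao proved that its codegree Tur\'an density $\gamma(\PG_m(q))$ is at most $1-1/m$ and left open the problem of finding the exact value. The cases solved so far all have $m\le3$. In this paper, we solve the problem in dimension four for every odd prime power $q$, by showing that $\gamma(\PG_4(q))=3/4$. We also prove that $\gamma(\PG_5(2))=3/4$, which is strictly less than the Keevash--Zhao bound. The second result uses a description of the codegree Tur\'an density of any linear $3$-uniform hypergraph by finite patterns.
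\end{abstract}

\section{Introduction}\label{sec:introduction}

Much of extremal combinatorics is concerned with density conditions that force a given substructure. A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called edges. It is \emph{$F$-free} if no subgraph of $H$ is isomorphic to $F$, and it is \emph{linear} if any two edges share at most one vertex. The \emph{Tur\'an density} of $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. For $k\ge3$, few of these densities are known. A well-known exception is the Fano plane, whose Tur\'an density is $3/4$ by a theorem of de Caen and F\"uredi~\cite{dCF}.

\subsection{Codegree Tur\'an densities}

The \emph{codegree} of a $(k-1)$-set of vertices in a $k$-graph $H$ is the number of edges containing it, and $\delta_{k-1}(H)$ denotes the smallest codegree in $H$. Let $\coex(n,F)$ be the largest value of $\delta_{k-1}(H)$ over all $F$-free $k$-graphs $H$ on $n$ vertices. The \emph{codegree Tur\'an density} of $F$ is
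\[
 \gamma(F)=\lim_{n\to\infty}\frac{\coex(n,F)}{n}.
\]
Mubayi and Zhao~\cite{MZ} showed that this is well defined. Here too, exact values are scarce. They are known, for instance, for the $3$-graphs $F_{3,2}$~\cite{FMPV} and $K_4^{(3)-}$~\cite{FPVV}, whereas the conjecture of Czygrinow and Nagle~\cite{CN} that $\gamma(K_4^{(3)})=1/2$ is still open.

For a prime power $q$ and an integer $m\ge1$, let $\PG_m(q)$ be the linear $(q+1)$-graph whose vertices and edges are the points and lines of the $m$-dimensional projective space over $\FF_q$. Thus $\PG_2(2)$ is the Fano plane. Mubayi~\cite{Mubayi} proved that $\gamma(\PG_2(2))=1/2$, and his upper bound was then extended to all projective geometries.

\begin{theorem}[Keevash and Zhao~\cite{KZ}]\label{thm:KZ}
For every prime power $q$ and every $m\ge2$, one has $\gamma(\PG_m(q))\le1-1/m$.
\end{theorem}

Keevash and Zhao showed that equality holds when $m=2$ and $q$ is odd, and when $m=3$ and $q\in\{2,3\}$. They left the remaining cases open.

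\begin{problem}[Keevash and Zhao~\cite{KZ}]\label{prob:KZ}
Determine $\gamma(\PG_m(q))$ for the other pairs $(m,q)$.
\end{problem}

Using moment identities for sets of points, Zhang and Ge~\cite{ZG} later proved equality in Theorem~\ref{thm:KZ} when $m=2$ and $q\equiv2\pmod3$, and when $m=3$ and $q$ is odd or $q\equiv2\pmod3$. For $m\in\{2,3\}$, these results cover every $q$ that is not a power of $4$. To our knowledge, no exact value has been found for any $m\ge4$. In particular, for odd $q$ the results above give only $2/3\le\gamma(\PG_4(q))\le3/4$.

\subsection{Main results and proof overview}

Our first theorem solves Problem~\ref{prob:KZ} in dimension four over every field of odd order.

\begin{theorem}\label{thm:odd}
For every odd prime power $q$, one has $\gamma(\PG_4(q))=3/4$.
\end{theorem}

Our second theorem solves the five-dimensional binary case. There the answer is smaller than the value $4/5$ allowed by Theorem~\ref{thm:KZ}. The same proof improves that theorem for every binary geometry of dimension at least four.

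\begin{theorem}\label{thm:binary}
One has $\gamma(\PG_5(2))=3/4$. Moreover, $\gamma(\PG_4(2))\le1/\sqrt2$, and for every $m\ge1$,
\begin{equation}\label{eq:binary}
 \gamma(\PG_m(2))\le1-\frac1{\lceil(3m+1)/4\rceil}.
\end{equation}
\end{theorem}

We do not solve Problem~\ref{prob:KZ} for all $(m,q)$. Some of the remaining cases are discussed in Section~\ref{sec:conclusion}.

\paragraph{Proof overview.}
For Theorem~\ref{thm:odd}, only a construction is needed. We label the vertices with elements of $\FF_4$ and take as edges the sets whose labels have nonzero sum. On $\FF_4$, the indicator of being nonzero is the map $z\mapsto z\cdot z^2$, a product of two additive maps. Its sum over all lines of a subspace can therefore be evaluated by counting pairs of points. This forces the labels on a copy of $\PG_4(q)$ to be constant, which is impossible. The argument extends the parity construction of Keevash and Zhao, and it is a second moment computation in the spirit of Zhang and Ge.

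For Theorem~\ref{thm:binary}, the work is in the upper bound. We first show that, for a linear $3$-graph, it suffices to consider blow-ups of finite patterns, in which an edge may use a color more than once. Weak regularity~\cite{KNRS} is not enough for this purpose, because it says nothing about pairs inside one cluster. We recover the neighborhoods of such pairs as weak limits.

Next, we color $\PG_m(2)$ with a dense pattern. Write $a\to b$ if the pattern contains the triple $aab$. A transitive sequence of $m+1$ colors gives a coloring, at the rate of one color per dimension. If there is no such sequence, then many pairs must satisfy both $a\to b$ and $b\to a$. Among them we find three colors on which all non-monochromatic triples are present. These three colors account for four dimensions, which is the saving in \eqref{eq:binary}.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} contains the facts on projective spaces and hypergraph limits that we need. Section~\ref{sec:patterns} gives the reduction to patterns. The two main theorems are proved in Section~\ref{sec:main-proof}, and Section~\ref{sec:conclusion} lists open cases.

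\section{Preliminaries}\label{sec:preliminaries}

This section fixes notation and records the results that we quote. We write $[N]=\{1,\ldots,N\}$, and we abbreviate a set or multiset $\{a,b,c\}$ to $abc$. A vertex coloring of a hypergraph is \emph{proper} if no edge is monochromatic.

\subsection{Projective geometries}\label{sec:geometry}

We use the following standard counts. The geometry $\PG_3(q)$ has $(q^2+1)(q^2+q+1)$ lines, and $q^2+q+1$ of them pass through any given point. In $\PG_4(q)$, each point lies in $q^3+q^2+q+1$ hyperplanes, and each pair of distinct points lies in $q^2+q+1$ hyperplanes.

For a vector space $V$ over $\FF_2$, let $\PG(V)$ be the $3$-graph on $V\setminus\{0\}$ whose edges are the triples with sum zero. This is a copy of $\PG_m(2)$ when $\dim V=m+1$. We need two facts about its proper colorings. The first goes back to Greenwood and Gleason~\cite{GG}.

\begin{lemma}\label{lem:three-colors}
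The $3$-graph $\PG_3(2)$ has a proper coloring with three colors.
\end{lemma}

\begin{proof}
Take $V=\FF_{16}$ and color $x\ne0$ by $x^5$, which takes three values. After scaling, a monochromatic edge has the form $\{1,a,1+a\}$ with $a\ne1$ and $a^5=(1+a)^5=1$. Then $1=(1+a)(1+a^4)=a+a^{-1}$, so $a^2+a+1=0$ and $a^3=1$. Together with $a^5=1$, this gives $a=1$, a contradiction.
\end{proof}

\begin{theorem}[Fug\`ere, Haddad, and Wehlau~\cite{FHW}]\label{thm:FHW}
The $3$-graph $\PG_5(2)$ has no proper coloring with four colors.
\end{theorem}

\subsection{Hypergraph limits}

For $3$-graphs $G$ and $H$, let $t(G,H)$ be the probability that a uniformly random map $V(G)\to V(H)$ sends every edge to an edge. The following theorem is due to Elek and Szegedy~\cite{ES}; see~\cite{Zhao} for this formulation.

\begin{theorem}\label{thm:ES}
Every sequence of $3$-graphs whose orders tend to infinity has a subsequence $(H_n)$ with the following property. There is a Borel function $U:[0,1]^6\to[0,1]$ of the variables $(x_1,x_2,x_3,x_{12},x_{13},x_{23})$, invariant under permutations of the indices $1,2,3$, such that every $3$-graph $G$ satisfies
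\[
 \lim_{n\to\infty}t(G,H_n)=\E\prod_{uvw\in E(G)}U(x_u,x_v,x_w,x_{uv},x_{uw},x_{vw}).
\]
Here the variables, indexed by the vertices and the unordered pairs of vertices of $G$, are independent and uniform in $[0,1]$.
\end{theorem}

For a linear $3$-graph, the variables indexed by pairs can be averaged out.

\begin{lemma}\label{lem:limit}
Let $F$ be a linear $3$-graph with at least one edge. There is a symmetric Borel function $W:[0,1]^3\to[0,1]$ such that
\begin{equation}\label{eq:W-free}
 \E\prod_{uvw\in E(F)}W(x_u,x_v,x_w)=0
\end{equation}
for independent uniform variables $x_u$, and
\begin{equation}\label{eq:W-codegree}
 \int_0^1W(x,y,z)\,dz\ge\gamma(F)\qquad\text{for almost all }(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ES} to $F$-free $3$-graphs attaining $\coex(n,F)$, and obtain $W$ from $U$ by integrating over $x_{12},x_{13},x_{23}$. Every edge-preserving map from $F$ to $H_n$ is non-injective, so $t(F,H_n)\to0$. Since $F$ is linear, each pair variable occurs in at most one factor of the limiting integral. This proves \eqref{eq:W-free}.

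Let $D_n$ be the codegree of two independent uniform vertices of $H_n$ divided by $|V(H_n)|$, with $D_n=0$ if the two vertices coincide. Let
\[
 D=\int U\,dx_3\,dx_{13}\,dx_{23},
\]
viewed as a function of the uniform variables $x_1,x_2,x_{12}$. If $B_j$ consists of $j$ edges through a common pair, then $\E D_n^j=t(B_j,H_n)\to\E D^j$ for every $j\ge1$. All these random variables lie in $[0,1]$, so $D_n$ converges to $D$ in distribution. For every $\eps>0$ we have $\Pr[D_n<\gamma(F)-\eps]\to0$. Hence $D\ge\gamma(F)$ almost surely, and integrating over $x_{12}$ gives \eqref{eq:W-codegree}.
\end{proof}

\section{Patterns and the densities of linear 3-graphs}\label{sec:patterns}

The aim of this section is to turn the computation of $\gamma(F)$, for a linear $3$-graph $F$, into a coloring problem. We state the reduction in Section~\ref{sec:pattern-def}. In Section~\ref{sec:close}, we study the limit $W$ near its diagonal, and in Section~\ref{sec:extract} we use this to extract a pattern.

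\subsection{Patterns and their blow-ups}\label{sec:pattern-def}

\begin{definition}
A \emph{pattern} $P$ consists of a finite nonempty set $C$ of colors and a family $E(P)$ of three-element multisets of colors. Its \emph{defect} is
\[
 \operatorname{def}(P):=\max_{a,b\in C}\frac{|\{c\in C:abc\notin E(P)\}|}{|C|},
\]
where $a=b$ is allowed. A \emph{$P$-coloring} of a $3$-graph $F$ is a map $V(F)\to C$ under which the colors of every edge form a member of $E(P)$.
\end{definition}

\begin{definition}
Given disjoint finite sets $(V_a)_{a\in C}$, give the color $a$ to every vertex of $V_a$. The \emph{blow-up} of $P$ with these parts is the $3$-graph on $\bigcup_aV_a$ whose edges are the triples whose colors form a member of $E(P)$.
\end{definition}

Thus $F$ has a $P$-coloring if and only if it is contained in some blow-up of $P$. The next theorem plays the role for linear $3$-graphs that the palette theorem of Lamaison~\cite{Lamaison} plays for uniform Tur\'an densities.

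\begin{theorem}\label{thm:patterns}
Every linear $3$-graph $F$ with at least one edge satisfies
\[
 \gamma(F)=\sup\{1-\operatorname{def}(P):P\text{ is a pattern and $F$ has no $P$-coloring}\}.
\]
\end{theorem}

For the rest of the section, fix such an $F$, put $\gamma:=\gamma(F)$, and let $W$ be given by Lemma~\ref{lem:limit}.

\subsection{Neighborhoods of close pairs}\label{sec:close}

Divide $[0,1]$ into $2^n$ intervals of equal length, and let $I_n(x)$ be the one containing $x$. An \emph{$n$-close pair} is a random pair $(x,x')$ in which $x$ is uniform in $[0,1]$ and $x'$ is uniform in $I_n(x)$. Both coordinates are uniform, and the pair has density at most $2^n$ with respect to Lebesgue measure on $[0,1]^2$.

Suppose that $\omega$ is a random element whose law does not depend on $n$ and which is independent of the $n$-close pair $(x,x')$. Then every bounded measurable function $g$ satisfies
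\begin{equation}\label{eq:close}
 \lim_{n\to\infty}\E\,|g(x,\omega)-g(x',\omega)|=0.
\end{equation}
For fixed $\omega$, this follows by approximating $g(\cdot,\omega)$ in $L^1$ by a continuous function. Dominated convergence then gives \eqref{eq:close}.

Let
\[
 K:=\Bigl\{\phi\in L^\infty[0,1]:0\le\phi\le1,\ \int_0^1\phi\ge\gamma\Bigr\}.
\]
With the weak-$*$ topology, $K$ is a compact metrizable space. We define the value $\phi(y)$ as the upper limit of the averages of $\phi$ over $I_n(y)$. This selects a representative of each $\phi\in K$ and makes the map $(\phi,y)\mapsto\phi(y)$ Borel.

If $(x,x')$ is an $n$-close pair, then $W(x,x',\cdot)\in K$ almost surely, by \eqref{eq:W-codegree}. Let $\mu_n$ be the law of $(x,W(x,x',\cdot))$ on the compact space $[0,1]\times K$. Fix an infinite set $\cN$ of integers along which $\mu_n$ converges weakly, and call the limit $\mu$. The first marginal of $\mu$ is uniform.

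\begin{lemma}\label{lem:weak}
Let $s\ge0$, and let $h:[0,1]^{1+s}\to\mathbb R$ be bounded and measurable. As $n\to\infty$ in $\cN$,
\[
 \E\Bigl[h(x,y_1,\ldots,y_s)\prod_{i=1}^sW(x,x',y_i)\Bigr]
 \longrightarrow
 \E\Bigl[h(x,y_1,\ldots,y_s)\prod_{i=1}^s\phi(y_i)\Bigr].
\]
Here $(x,x')$ is an $n$-close pair on the left, $(x,\phi)$ has law $\mu$ on the right, and the $y_i$ are uniform and independent of each other and of everything else.
\end{lemma}

\begin{proof}
First let $h=h_0(x)h_1(y_1)\cdots h_s(y_s)$ with all $h_i$ continuous. The two sides are then the integrals, with respect to $\mu_n$ and $\mu$, of the continuous function
\[
 (x,\phi)\longmapsto h_0(x)\prod_{i=1}^s\int_0^1h_i\phi .
\]
So the claim holds for such $h$. In general, both sides are linear in $h$ and have absolute value at most $\|h\|_1$. Since these products span a dense subspace of $L^1([0,1]^{1+s})$, the lemma follows.
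\end{proof}

\subsection{Extracting a pattern}\label{sec:extract}

Let $(x_a,\phi_a)$, for $a\in[N]$, be independent samples from $\mu$. They define a random pattern $\mathbf P_N$ on the color set $[N]$, which consists of the following multisets:
\begin{itemize}
\item[(i)] $abc$, whenever $a,b,c$ are distinct and $W(x_a,x_b,x_c)>0$;
\item[(ii)] $aab$, whenever $a\ne b$ and $\phi_a(x_b)>0$.
\end{itemize}
In particular, no multiset $aaa$ belongs to $\mathbf P_N$.

\begin{lemma}\label{lem:no-coloring}
If $\Pr[\mathbf P_N=P]>0$, then $F$ has no $P$-coloring.
\end{lemma}

\begin{proof}
Consider a blow-up $G$ of $P$ with nonempty parts, with its vertices named so that $a\in V_a$ for every $a\in[N]$. Put
\[
 T_a:=\bigcup_{b:\,aab\in E(P)}V_b,
\]
and note that $T_a\cap V_a=\varnothing$. Take independent samples $(x_a,\phi_a)$ from $\mu$ for $a\in[N]$, and an independent uniform $x_u$ for every other vertex $u$ of $G$. Define
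\[
 Z(G):=\prod_{uvw\in E(G)}W(x_u,x_v,x_w)\cdot\prod_{b\in[N]}\prod_{u\in T_b}\phi_b(x_u).
\]
We claim that $\E Z(G)>0$ for every such $G$. This is enough. Indeed, if $F$ had a $P$-coloring, then some $G$ would contain $F$. All factors of $Z(G)$ lie in $[0,1]$, and the $x_u$ are independent and uniform, so \eqref{eq:W-free} would give $\E Z(G)=0$.

We prove the claim by induction on $|V(G)|$. If $V_a=\{a\}$ for all $a$, then $Z(G)>0$ on the event $\mathbf P_N=P$. Now suppose that $\E Z(G)>0$, and let $G'$ arise from $G$ by adding a vertex $a'$ to $V_a$.

Let $\omega$ be the collection of all $x_u$ with $u\in V(G)\setminus\{a\}$ and all $\phi_b$ with $b\ne a$. It is independent of $(x_a,\phi_a)$. We can write
\[
 Z(G)=R(\omega)\,L(x_a,\omega)\prod_{u\in T_a}\phi_a(x_u),
\]
where
\[
 L(x,\omega):=\prod_{uv:\,auv\in E(G)}W(x,x_u,x_v)\cdot\prod_{b:\,a\in T_b}\phi_b(x)
\]
and $R(\omega)$ is the product of the remaining factors. Let $\mu_x$ be the conditional law of $\phi$ given $x$ under $\mu$, and put
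\[
 \psi(x,\omega):=\int_K\prod_{u\in T_a}\phi(x_u)\,d\mu_x(\phi).
\]
This depends on $\omega$ only through $(x_u)_{u\in T_a}$. The induction hypothesis says that
\begin{equation}\label{eq:induction}
 \E\bigl[R(\omega)L(x,\omega)\psi(x,\omega)\bigr]>0,
\end{equation}
where $x$ is uniform and independent of $\omega$.

The edges of $G'$ through $a'$ are the triples $a'uv$ with $auv\in E(G)$ and the triples $aa'u$ with $u\in T_a$. Also, $a'$ is added to $T_b$ exactly when $a\in T_b$. Therefore
\begin{equation}\label{eq:new-vertex}
 \E Z(G')=\E\Bigl[R(\omega)L(x,\omega)\psi(x,\omega)\,L(x',\omega)\prod_{u\in T_a}W(x,x',x_u)\Bigr],
\end{equation}
where $x$ and $x'$ are uniform and $x,x',\omega$ are independent. Let $J_n$ be the right-hand side of \eqref{eq:new-vertex} with $(x,x')$ replaced by an $n$-close pair independent of $\omega$. The integrand is nonnegative, so $\E Z(G')\ge2^{-n}J_n$ for every $n$.

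By \eqref{eq:close}, replacing $L(x',\omega)$ with $L(x,\omega)$ changes $J_n$ by $o(1)$. After this replacement, we apply Lemma~\ref{lem:weak}. The variables $(x_u)_{u\in T_a}$ serve as the $y_i$, and $h$ is the conditional expectation of $R(\omega)L(x,\omega)^2\psi(x,\omega)$ given $x$ and these variables. We obtain
\[
 \lim_{n\in\cN}J_n=\E\bigl[R(\omega)L(x,\omega)^2\psi(x,\omega)^2\bigr],
\]
which is positive by \eqref{eq:induction}. Hence $J_n>0$ for some $n$, and so $\E Z(G')>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
If $F$ has no $P$-coloring, then a balanced blow-up of $P$ on $n$ vertices is $F$-free and has minimum codegree at least $(1-\operatorname{def}(P))n-O(1)$. Thus $\gamma\ge1-\operatorname{def}(P)$.

Conversely, fix $\eps>0$. Let $a,b\in[N]$, possibly equal, and condition on $(x_a,\phi_a)$ and $(x_b,\phi_b)$. The events $abc\in E(\mathbf P_N)$, for $c\notin\{a,b\}$, are then independent. Almost surely, each has conditional probability at least $\gamma$. This follows from \eqref{eq:W-codegree} when $a\ne b$, and from $\phi_a\in K$ when $a=b$. Hoeffding's inequality and a union bound now give
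\[
 \Pr\Bigl[1-\operatorname{def}(\mathbf P_N)<(\gamma-\eps)\frac{N-2}N\Bigr]\le N^2e^{-2\eps^2(N-2)}.
\]
So, for large $N$, some pattern $P$ with $1-\operatorname{def}(P)\ge\gamma-2\eps$ occurs with positive probability. By Lemma~\ref{lem:no-coloring}, $F$ has no $P$-coloring.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proof}

The two theorems are proved separately. Only the second one uses Section~\ref{sec:patterns}.

\subsection{Fields of odd order}\label{sec:odd}

The construction for odd $q$ rests on the following zero-sum property. For a function $f$ on the points and a set $S$ of points, we write $f(S):=\sum_{x\in S}f(x)$.

\begin{lemma}\label{lem:zero-sum}
Let $q$ be an odd prime power. For every function $f$ from the points of $\PG_4(q)$ to $\FF_4$, there is a line $\ell$ with $f(\ell)=0$.
\end{lemma}

\begin{proof}
Suppose not. Then $f(\ell)^3=1$ for every line $\ell$. Squaring is additive in $\FF_4$, so every set $S$ of points satisfies
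\begin{equation}\label{eq:cube}
 f(S)^3=f(S)\,f(S)^2=\sum_{(x,y)\in S\times S}f(x)f(y)^2.
\end{equation}

Let $S$ be a hyperplane, which is a copy of $\PG_3(q)$. Every ordered pair $(x,y)\in S\times S$ lies on an odd number of lines of $S$, namely one if $x\ne y$ and $q^2+q+1$ if $x=y$. Applying \eqref{eq:cube} to $S$ and to each of its lines, we get
\[
 f(S)^3=\sum_{\ell\subseteq S}f(\ell)^3=(q^2+1)(q^2+q+1)\cdot1=0,
\]
because $q^2+1$ is even. Hence $f(S)=0$ for every hyperplane $S$.

Now fix a point $x$, and sum over the hyperplanes through it. Their number, $q^3+q^2+q+1$, is even, while any other point lies in an odd number $q^2+q+1$ of them. Therefore
\[
 0=\sum_{S\ni x}f(S)=\sum_{y\ne x}f(y).
\]
Thus $f(x)$ equals the sum of $f$ over all points. Since $x$ was arbitrary, $f$ is constant. But each line has an even number $q+1$ of points, so $f(\ell)=0$ for every line, a contradiction.
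\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Label $n$ vertices with elements of $\FF_4$, using each label at least $\lfloor n/4\rfloor$ times. Let $H$ be the $(q+1)$-graph whose edges are the $(q+1)$-sets with nonzero label sum. For any $q$-set, three of the four labels complete it to a nonzero sum. Hence $\delta_q(H)\ge3\lfloor n/4\rfloor-q$. By Lemma~\ref{lem:zero-sum}, $H$ contains no copy of $\PG_4(q)$. This gives $\gamma(\PG_4(q))\ge3/4$, and Theorem~\ref{thm:KZ} gives the reverse inequality.
\end{proof}

\subsection{The binary field}\label{sec:binary}

We now construct $P$-colorings of binary geometries for patterns $P$ of small defect. The colorings are assembled from two kinds of pieces.

\begin{definition}
For colors $a,b$ of a pattern $P$, write $a\to b$ if $aab\in E(P)$. A \emph{chain of length $s$} is a sequence $a_1,\ldots,a_s$ of colors, not necessarily distinct, with $a_i\to a_j$ for all $i<j$. Three distinct colors form a \emph{full triple} if every non-monochromatic three-element multiset on them belongs to $E(P)$.
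\end{definition}

By Lemma~\ref{lem:three-colors}, a full triple suffices for a $P$-coloring of $\PG_3(2)$. The next lemma combines colorings of a subspace and of the corresponding quotient.

\begin{lemma}\label{lem:stack}
Let $Y$ be a subspace of a vector space $V$ over $\FF_2$. Suppose that $\PG(V/Y)$ has a $P$-coloring with colors in $A$, that $\PG(Y)$ has a $P$-coloring with colors in $B$, and that $a\to b$ for all $a\in A$ and $b\in B$. Then $\PG(V)$ has a $P$-coloring with colors in $A\cup B$. In particular, if $P$ has a chain of length $m+1$, then $\PG_m(2)$ has a $P$-coloring.
\end{lemma}

\begin{proof}
Keep the colors of the points in $Y$, and give each point $x\notin Y$ the color of $x+Y$. An edge has three, one, or no points in $Y$. In the first case it is an edge of $\PG(Y)$. In the second case its other two points lie in the same coset, so its colors are $aab$ with $a\in A$ and $b\in B$. In the third case it projects onto an edge of $\PG(V/Y)$. This proves the first statement. The second follows by induction on $m$, taking $Y$ to be a hyperplane and $A=\{a_1\}$.
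\end{proof}

The key step is that a dense pattern without a long chain has a full triple. Inequality \eqref{eq:acyclic} below is the bound of Akbari, Ghodrati, Jabalameli, and Saghafian~\cite{AGJS} on acyclic sets in digraphs, a directed form of the Caro--Wei bound. We include its short proof.

\begin{lemma}\label{lem:full}
Let $m\ge1$ and $\delta>0$, put $\sigma:=2/\delta-m$, and suppose that $\sigma>2$ and $1-2/\sigma>\delta$. Then every pattern of defect at most $\delta$ has a chain of length $m+1$ or a full triple.
\end{lemma}

\begin{proof}
Let $P$ be such a pattern, with color set $C$ of size $N$, and assume that it has no chain of length $m+1$. In particular, $a\not\to a$ for every color $a$. Put
\[
 M^+(a):=\{b:a\not\to b\},\qquad M^-(a):=\{b:b\not\to a\},\qquad M(a):=M^+(a)\cup M^-(a).
\]
All three sets contain $a$.

Order $C$ uniformly at random. Let $S$ be the set of colors $a$ that come first in $M^+(a)$ or first in $M^-(a)$. Consider the digraph on $S$ with an arc from $a$ to $b$ whenever $a\ne b$ and $a\not\to b$. It has no directed cycle, because the last vertex $a$ of such a cycle would be preceded by an element of $M^+(a)$ and by an element of $M^-(a)$. So $S$ can be listed with all arcs pointing backwards, and this list is a chain. Hence $|S|\le m$. A color $a$ is first in both $M^+(a)$ and $M^-(a)$ exactly when it is first in $M(a)$, and therefore
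\begin{equation}\label{eq:acyclic}
 m\ge\E|S|=\sum_{a\in C}\Bigl(\frac1{|M^+(a)|}+\frac1{|M^-(a)|}-\frac1{|M(a)|}\Bigr).
\end{equation}
We have $|M^+(a)|\le\delta N$ for all $a$, and so $\sum_a|M^-(a)|=\sum_a|M^+(a)|\le\delta N^2$. By convexity, each of the sums $\sum_a1/|M^+(a)|$ and $\sum_a1/|M^-(a)|$ is at least $1/\delta$. Thus \eqref{eq:acyclic} gives
\[
 \sum_{a\in C}\frac1{|M(a)|}\ge\sigma.
\]

Choose $x\in C$ with $|M(x)|$ minimum. Then $|M(x)|\le N/\sigma$, and the colors in $M(x)$ contribute at most $1$ to the last sum. The other colors contribute at least $\sigma-1$, so some $y\notin M(x)$ satisfies $|M(y)|\le(N-|M(x)|)/(\sigma-1)$. It follows that
\[
 |C\setminus(M(x)\cup M(y))|\ge(N-|M(x)|)\,\frac{\sigma-2}{\sigma-1}\ge\Bigl(1-\frac2\sigma\Bigr)N>\delta N.
\]
At most $\delta N$ colors $z$ satisfy $xyz\notin E(P)$. We can therefore choose $z\notin M(x)\cup M(y)$ with $xyz\in E(P)$. The colors $x,y,z$ are distinct, and the relation $\to$ holds in both directions between any two of them. So they form a full triple.
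\end{proof}

\begin{lemma}\label{lem:coloring}
Let $m\ge1$ and $h(m):=\lceil(3m+1)/4\rceil$. If $\operatorname{def}(P)<1/h(m)$, then $\PG_m(2)$ has a $P$-coloring.
\end{lemma}

\begin{proof}
We use induction on $m$. Choose $\delta$ with $\operatorname{def}(P)<\delta<1/h(m)$, and let $N$ be the number of colors.

If $m\le4$, then $h(m)=m$. For any colors $a_1,\ldots,a_i$ with $i\le m$, at most $i\delta N<N$ colors $b$ fail one of the conditions $a_j\to b$. So a chain of length $m+1$ can be built greedily, and Lemma~\ref{lem:stack} applies.

Now let $m\ge5$. Then $\delta<1/4$ and
\[
 \sigma=\frac2\delta-m>2h(m)-m\ge\frac{m+1}2\ge3,
\]
so $1-2/\sigma>1/3>\delta$. If $P$ has a chain of length $m+1$, we are done by Lemma~\ref{lem:stack}. Otherwise, Lemma~\ref{lem:full} gives a full triple $A$. Let $B$ be the set of colors $b$ with $a\to b$ for all $a\in A$. Then $|B|\ge(1-3\delta)N>0$, and the restriction of $P$ to $B$ has defect at most
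\[
 \frac{\delta}{1-3\delta}<\frac1{h(m)-3}=\frac1{h(m-4)}.
\]
By induction, $\PG_{m-4}(2)$ has a $P$-coloring with colors in $B$. By Lemma~\ref{lem:three-colors}, $\PG_3(2)$ has a $P$-coloring with colors in $A$. It remains to apply Lemma~\ref{lem:stack} with $\dim V=m+1$ and $\dim Y=m-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Since $\PG_m(2)$ is linear, \eqref{eq:binary} follows from Theorem~\ref{thm:patterns} and Lemma~\ref{lem:coloring}. For $m=5$ it reads $\gamma(\PG_5(2))\le3/4$.

For the matching lower bound, let $P$ be the pattern on four colors that contains all non-monochromatic multisets. Its defect is $1/4$, and a $P$-coloring is the same as a proper coloring with four colors. Theorems~\ref{thm:FHW} and~\ref{thm:patterns} therefore give $\gamma(\PG_5(2))\ge3/4$.

Finally, let $m=4$ and suppose that $\operatorname{def}(P)<\delta<1-1/\sqrt2$. Then $\sigma=2/\delta-4>2$ and
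\[
 1-\frac2\sigma-\delta=\frac{1-4\delta+2\delta^2}{1-2\delta}>0.
\]
By Lemma~\ref{lem:full}, $P$ has a chain of length $5$ or a full triple $A$. In the first case, $\PG_4(2)$ has a $P$-coloring by Lemma~\ref{lem:stack}. In the second case, since $3\delta<1$, some color $b$ satisfies $a\to b$ for all $a\in A$. Lemmas~\ref{lem:three-colors} and~\ref{lem:stack}, with $\dim Y=1$ and $B=\{b\}$, again give a $P$-coloring. By Theorem~\ref{thm:patterns}, $\gamma(\PG_4(2))\le1/\sqrt2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined the codegree Tur\'an density of $\PG_4(q)$ for every odd prime power $q$, and that of $\PG_5(2)$. Both are equal to $3/4$. The first value meets the bound of Keevash and Zhao through a zero-sum construction over $\FF_4$. The second lies below their bound and is attained by the $3$-graph of all triples that are not contained in one part of a balanced partition into four parts.

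For odd $q$, the next question is whether $\gamma(\PG_m(q))=1-1/m$ also holds for $m\ge5$. The proof of Lemma~\ref{lem:zero-sum} does not carry over to $\FF_8$. There the indicator of being nonzero is a product of three additive maps, and its sum over lines involves collinear triples of points. In the binary case, the smallest dimension that remains open is four, where we now have
\[
 \frac23\le\gamma(\PG_4(2))\le\frac1{\sqrt2}.
\]
Our methods also leave $\gamma(\PG_2(4))$ undetermined.

\end{document}
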